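\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\lap}{\Delta_{\!d}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Sharp discrete Hardy constants outside a ball:\\
the critical radius and the transition dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(N,R)$ be the best constant in the nearest-neighbour Hardy inequality on
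$\Z^N$, $N\ge3$, for functions that vanish on the ball $|n|\le R$. For $R=0$
it is known to equal the continuum constant $A_N=(N-2)^2/4$ exactly when
$N\le8$. We prove that in every dimension $C(N,R)=A_N$ if and only if $R$ is
at least a finite critical radius $R_N$, and that
\[
 R_N=\frac{(N-5)\sqrt N}{8j_0}+O(N^{-1/2}),
\]
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. More
generally, the square of the least radius that admits the constant
$A_N-\nu^2$ is $(N-2)^4/(64(N+2)j_\nu^2)+O(N)$, uniformly in $\nu\ge0$. We
also find the leading asymptotics of $C(N,R)$ uniformly in $R$; a Mathieu
eigenvalue describes the passage from $2N$ to $N^2/4$. The inequalities come
from a corrected edge field and an angular localization. Their sharpness
comes from a Bessel trial function and an averaging formula for thin lattice
shells.
\end{abstract}

\section{Introduction}

For $N\ge3$, the Euclidean Hardy inequality
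\[
 \int_{\R^N}|\nabla u|^2\,\dd x\ge A_N\int_{\R^N}\frac{|u|^2}{|x|^2}\,\dd x,
 \qquad A_N:=\frac{(N-2)^2}{4},
\]
holds for $u\in C_c^\infty(\R^N)$, and $A_N$ is the best constant. Since both
sides scale in the same way, the best constant does not change when $u$ is
required to vanish on a ball about the origin.

A lattice has a length scale of its own, so there the size of the ball
matters. For finitely supported $u$ on $\Z^N$ put
\[
 \cE_N[u]:=\sum_{i=1}^N\sum_{n\in\Z^N}|u(n+e_i)-u(n)|^2,
 \qquad
 \cD_N[u]:=\sum_{n\ne0}\frac{|u(n)|^2}{|n|^2}.
\]
For $R\ge0$ let $X_R:=\{n\in\Z^N:|n|>R\}$, and define
\begin{equation}\label{eq:def-C}
 C(N,R):=\inf_{0\ne u\in C_c(X_R)}\frac{\cE_N[u]}{\cD_N[u]},
\end{equation}
where functions on $X_R$ are extended by zero. The usual lattice Hardy
constant is $C(N)=C(N,0)$.

Lizama \cite[Theorem~1.1]{L1} proved that $C(N)\le A_N$, with equality for
$N=3,4$ and strict inequality for $N\ge9$. Alpay, who had found $C(3)$
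independently, proved equality for $5\le N\le8$ in \cite{Alpay}. Thus
\begin{equation}\label{eq:known}
 C(N,0)=A_N\quad\Longleftrightarrow\quad3\le N\le8.
\end{equation}
In high dimension the loss is large. Gupta \cite{Gupta23} showed that $C(N)$
has order $N$, and Gupta \cite{Gupta26} and Huang--Ye \cite{HuangYe} showed
that $C(N)\sim2N$. Further terms and effective remainders are given in
\cite{L2,L5}.

Far from the origin the continuum constant reappears. There are optimal Hardy
weights asymptotic to $A_N|n|^{-2}$ \cite{KPP,KellerLemm}. Closest to the
present paper is \cite[Theorem~2.2]{L3}, where it is shown that
$C(N,R)\to A_N$ as $R\to\infty$ with $N$ fixed, and that $C(9,1)=A_9$. These
results do not say how far from the origin the loss in \eqref{eq:known}
extends as the dimension grows, or how large it is at a given distance. We
answer both questions.

The constant $C(N,R)$ is nondecreasing in $R$ and depends on $R$ only through
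the integer $k_R:=\lfloor R^2\rfloor+1$. For $\nu\ge0$ set
\[
 R_N(\nu):=\min\{R\ge0:C(N,R)\ge A_N-\nu^2\},\qquad R_N:=R_N(0).
\]
Proposition~\ref{prop:explicit} shows that these radii exist and are less than
$N^{3/2}/4$ in every dimension. Let $j_\nu$ be the first positive zero of
$J_\nu$, so that $j_0=2.4048\ldots$

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ such that, for all $N\ge3$ and $\nu\ge0$,
\begin{equation}\label{eq:main}
 \left|R_N(\nu)^2-\frac{(N-2)^4}{64(N+2)\,j_\nu^2}\right|\le K_0N.
\end{equation}
In particular, $C(N,R)=A_N$ for $R\ge R_N$ and $C(N,R)<A_N$ for $R<R_N$, where
\begin{equation}\label{eq:radius}
 R_N=\frac{(N-5)\sqrt N}{8j_0}+O(N^{-1/2}).
\end{equation}
For every sufficiently large $R$,
\begin{equation}\label{eq:dimension}
 C(N,R)=A_N\ \Longleftrightarrow\ 3\le N\le N_*(R),\qquad
 N_*(R)=\Bigl\lfloor(8j_0R)^{2/3}+\tfrac{10}3+O(R^{-2/3})\Bigr\rfloor.
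\end{equation}
\end{theorem}

Formula \eqref{eq:dimension} extends the classification \eqref{eq:known} to
all large radii, and \eqref{eq:radius} locates the threshold to within a
vanishing fraction of one lattice spacing. The right side of \eqref{eq:main}
cannot be replaced by $o(N)$ uniformly in $\nu$: for $\nu=(N-2)/2$ one has
$R_N(\nu)=0$, and the left side is asymptotic to $N/16$.

The range $R^2=O(N)$, which \eqref{eq:main} does not resolve, is governed by a
one-dimensional problem. Let $\mu(\omega)$ be the lowest eigenvalue of the
form $\cE_1[\varphi]+\omega\sum_xx^2|\varphi(x)|^2$ in $\ell^2(\Z)$. In terms
of the Mathieu characteristic value $a_0$, it is
$\mu(\omega)=2+\frac\omega4a_0(4/\omega)$. Put
\begin{equation}\label{eq:Phi}
 \Phi(b):=b\,\sup_{\omega>0}\bigl(\mu(\omega)-\omega b\bigr),\qquad b>0.
\end{equation}

\begin{theorem}\label{thm:profile}
The function $\Phi$ increases strictly from $0$ to $1/4$, and $\Phi(b)\sim2b$
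as $b\to0$. As $N\to\infty$, uniformly in $R\ge0$,
\[
 C(N,R)=(1+o(1))\,N^2\,\Phi(k_R/N).
\]
\end{theorem}

Together the two theorems describe four successive regimes as $N\to\infty$:
\begin{equation}\label{eq:regimes}
\begin{aligned}
 C(N,R)&\sim2Nk_R &&\text{if }R^2=o(N),\\
 C(N,R)&\sim\Phi(b)N^2 &&\text{if }R^2/N\to b\in(0,\infty),\\
 A_N-C(N,R)&\sim N^3/(64R^2) &&\text{if }R^2/N\to\infty,\ R^2/N^3\to0,\\
 A_N-C(N,R)&\to\nu^2 &&\text{if }R/N^{3/2}\to1/(8j_\nu).
\end{aligned}
\end{equation}
At $R=0$ the first line is the result of \cite{Gupta26,HuangYe}. We claim
nothing new at that radius.

The following heuristic explains the Bessel zero. After an average over
directions, the lattice Laplacian acts on radial functions approximately as
$\Delta+\Delta^2/(4(N+2))$. At the critical coupling the second term behaves
like an extra attraction $A_N^2/(4(N+2)|x|^4)$. The radial equation with this
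attraction is Bessel's equation in the variable $1/|x|$, and the critical
radius is the outermost zero of its minimal solution at infinity. The
difficulty is that near the coordinate axes the lattice correction exceeds its
average by a factor of order $N$, whereas \eqref{eq:radius} requires that
average with relative error $O(N^{-2})$.

Several of our tools are borrowed. Reciprocal edge fields and the pairing of
opposite neighbours are taken from Alpay \cite{Alpay}. The proof of
Theorem~\ref{thm:profile} passes from a one-dimensional uncertainty inequality
to a Hardy inequality by logarithmic localization, as Lizama \cite{L4} does on
product lattices. For the role of Mathieu functions in the discrete
uncertainty principle, see \cite{PBV}. Our use of discrete Gaussians to count
lattice points follows the idea of Mazo--Odlyzko \cite{MO}.

Section~2 collects the basic identities and proves the explicit bound on
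$R_N$. Section~3 proves the upper estimate for $R_N(\nu)$ by means of an edge
field whose cubic term cancels the dependence on the direction. Section~4
proves the matching lower estimate and completes the proof of
Theorem~\ref{thm:main}. Section~5 proves Theorem~\ref{thm:profile}, and
Section~6 gives a spectral consequence and some questions.

\section{Preliminaries}

It suffices to consider real functions. Throughout,
\[
 \alpha:=\frac{N-2}2,\qquad r:=|n|,\qquad s:=r^2,\qquad
 \cQ_\nu:=\cE_N-(\alpha^2-\nu^2)\cD_N.
\]
Radial functions are regarded as functions of $s$. Their primes denote
derivatives in $s$, and $D:=r\,\dd/\dd r=2s\,\dd/\dd s$. We write
$\lap u(n)=\sum_{m\sim n}(u(m)-u(n))$, and $\Delta$ for the Euclidean
Laplacian. Unless stated otherwise, $c$, $C$ and all implied constants are
positive and absolute.

Sampling dilates of functions in $C_c^\infty(\R^N\setminus\{0\})$ and passing
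to the limit in the Riemann sums gives the known bound \cite{L1,L3}
\begin{equation}\label{eq:upper}
 C(N,R)\le A_N\qquad(R\ge0).
\end{equation}

\subsection{Edge variables, edge fields and localization}

To an oriented edge $(n,m)$ we attach
\[
 y:=\tfrac12(|m|^2-|n|^2),\qquad\sigma:=\tfrac12(|m|^2+|n|^2)=s+y.
\]
Reversing the edge changes the sign of $y$ and preserves $\sigma$. The two
edges at $n$ in direction $i$ have $y_\pm=\frac12\pm|n_i|$. Hence
$y^2<\sigma$, and the sums $Y_k(n):=\sum_{m\sim n}y^k$ satisfy
\begin{equation}\label{eq:Y}
 Y_1=N,\quad Y_2=2s+\frac N2,\quad Y_3=3s+\frac N4,\quad
 Y_4=2\sum_in_i^4+3s+\frac N8.
\end{equation}
Thus $Y_4$ is the first of them that is not radial. Direct expansion also
gives
\begin{equation}\label{eq:fifth}
 0\le y_+^5+y_-^5\le\tfrac52(y_+^4+y_-^4).
\end{equation}

Let $g(t):=1+t-\sqrt{1+t^2}$, so that $t-t^2/2\le g(t)<1$ and $|g'|\le2$. The
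next lemma is the decomposition of \cite[Proposition~3.3]{Alpay} in a
different parametrization.

\begin{lemma}\label{lem:field}
Let $f(n,m)=-f(m,n)$ be a real function on the oriented edges inside $X_R$.
For $n\in X_R$ and $m\sim n$, put $w(n,m)=g(f(n,m))$ if $m\in X_R$, and
$w(n,m)=1$ otherwise. Then
\[
 \cE_N[u]\ge\sum_nW(n)u(n)^2\quad(u\in C_c(X_R)),\qquad
 W(n):=\sum_{m\sim n}w(n,m).
\]
\end{lemma}

\begin{proof}
Since $(1-g(t))(1-g(-t))=1$, we have $(a-b)^2\ge g(t)a^2+g(-t)b^2$. Apply this
on each edge inside $X_R$. An edge that leaves $X_R$ at $n$ contributes
$u(n)^2$.
\end{proof}

We also use the discrete form of the standard IMS localization formula. If
$\sum_i\chi_i^2=1$, then expanding the squares gives, for $u\in\ell^2(\Z^N)$,
\begin{equation}\label{eq:IMS}
 \sum_i\cE_N[\chi_iu]=\cE_N[u]
 +\sum_{\{n,m\}}u(n)u(m)\sum_i\bigl(\chi_i(n)-\chi_i(m)\bigr)^2,
\end{equation}
where $\{n,m\}$ runs over the unoriented edges.

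\subsection{An explicit radius in every dimension}

A simple field already gives the correct order of $R_N$.

\begin{proposition}\label{prop:explicit}
If $N\ge3$ and $R^2\ge N(N^2-4)/16$, then $C(N,R)=A_N$.
\end{proposition}

\begin{proof}
Take $f=\alpha y/(\sigma+\beta)$ with $\beta=N(\alpha+2)/4$. Put $a=s+\beta$,
$b=a+\frac12$ and $x=|n_i|$. Then $y_\pm/(a+y_\pm)=p_0\pm p_1$, where
\[
 p_0=\frac{b/2-x^2}{b^2-x^2},\qquad p_1=\frac{ax}{b^2-x^2}.
\]
Since $x^2\le a$, we have $0\le p_1\le x/a$, $|p_0|\le1/(2a)$ and
$p_0\ge1/(2a)-(x^2+\frac14)/a^2$. Direction $i$ contributes at least
$2\alpha p_0-\alpha^2(p_0^2+p_1^2)$ to $W$. Therefore
\[
 W\ge\frac{\alpha N}a-\frac{\alpha(\alpha+2)(s+N/4)}{a^2}
 =\frac{\alpha^2s+\alpha(N-1)\beta}{(s+\beta)^2}.
\]
This is at least $\alpha^2/s$ when $s\ge\alpha\beta=N(N^2-4)/16$. Now use
Lemma~\ref{lem:field} and \eqref{eq:upper}.
\end{proof}

\subsection{The Bessel parameters}

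We need the following classical facts \cite[\S10.21]{DLMF}. The zero $j_\nu$
is continuous and strictly increasing in $\nu$, exceeds $\max\{2,\nu\}$, and
is asymptotic to $\nu$ as $\nu\to\infty$. The function $J_\nu$ increases on
$(0,\nu)$. Its positive zeros $j_{\nu,k}$ satisfy
\begin{equation}\label{eq:product}
 -\frac{xJ_\nu'(x)}{J_\nu(x)}=-\nu+\sum_{k\ge1}\frac{2x^2}{j_{\nu,k}^2-x^2}.
\end{equation}
They are simple and, by Sturm comparison, more than $2$ apart.

In Sections~3 and 4 we write
\[
 j:=j_\nu,\qquad\kappa:=\frac{\alpha^4}{4(N+2)},\qquad
 \rho^2:=\frac\kappa{j^2},\qquad\delta:=\frac N{\rho^2}.
\]
Then \eqref{eq:main} reads $|R_N(\nu)^2-\rho^2|\le K_0N$. Until the proof of
Theorem~\ref{thm:main} we assume
\begin{equation}\label{eq:standing}
 j\le\eta N,
\end{equation}
where $\eta>0$ is a small absolute constant, chosen last. The constants in the
intermediate estimates do not depend on $\eta$. Assumption
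\eqref{eq:standing} forces $N\ge2/\eta$ to be large. Since
$cN^3\le\kappa\le N^3$, we have
\begin{equation}\label{eq:sizes}
 \delta\le C\eta^2,\qquad\rho^2\le N^3,\qquad\delta\kappa=Nj^2,\qquad
 \frac{N^3}s\le Cj^2\quad(s\ge\rho^2/2).
\end{equation}

\section{The inequality outside the critical ball}

\subsection{The radial profile}

We first perturb the logarithmic derivative of a Bessel function so that it
can absorb the errors of the lattice expansion. Let $L\ge1$ be a constant, to
be fixed in Proposition~\ref{prop:suff}. We take $\eta$ small in terms of $L$,
and until then no constant depends on $L$. Put
\[
 \varepsilon:=2L\delta,\qquad\gamma:=\frac1{N\rho^2},\qquad
 \rho_1:=(1+\varepsilon)\rho,\qquad R:=e^{\delta/\eta}\rho_1.
\]
For $r>\rho_1$ define
\[
 \psi:=D\log J_\nu(j\rho_1/r),\qquad
 \phi:=\frac\psi{1+\varepsilon}+2L\gamma\psi^3,\qquad P:=j+|\phi|.
\]

\begin{lemma}\label{lem:profile}
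For $r\ge R$ one has $|\phi|\le2|\psi|$ and
\begin{gather}
 -\nu\le\psi\le\frac1{\log(r/\rho_1)}\le\frac{\eta\rho^2}N,\label{eq:psi}\\
 |D^k\phi|\le CP^{k+1}\qquad(0\le k\le6),\label{eq:Dphi}\\
 D\phi+\phi^2+\frac\kappa s
 +L\Bigl(\delta\phi^2+\gamma\phi^4+\frac{\delta\kappa}s\Bigr)\le\nu^2.
 \label{eq:riccati}
\end{gather}
\end{lemma}

\begin{proof}
Bessel's equation gives $D\psi=q-\psi^2$, where
$q=\nu^2-(1+\varepsilon)^2\kappa/s$. By \eqref{eq:product}, $\psi$ decreases
from $+\infty$ to $-\nu$ on $r>\rho_1$. Where $\psi>0$, the argument of
$J_\nu$ is at least $\nu$, so $q\le0$ and $D(1/\psi)\ge1$. This proves
\eqref{eq:psi}.

We have $\gamma\le\delta^2$ and $\gamma j^2\le\eta^2\delta$. Hence
$\gamma\psi^2\le\eta^2$ and $\phi=\psi(1+O(L\eta^2))$. Differentiating the
equation for $\psi$ and using $|D^kq|\le2^kj^2$, we obtain
$|D^k\psi|\le CP^{k+1}$. Since $L\gamma P^2\le1$, \eqref{eq:Dphi} follows.
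Finally,
\begin{align*}
 D\phi+(1+L\delta)\phi^2+L\gamma\phi^4
 =\frac q{1+\varepsilon}
 &+\Bigl(6L\gamma q-\frac{L\delta}{(1+\varepsilon)^2}\Bigr)\psi^2\\
 &+L\gamma\bigl(-6+4+1+O(L\eta^2)\bigr)\psi^4.
\end{align*}
Because $\gamma q\le\eta^2\delta$, the last two terms are nonpositive for
small $\eta$. The first is at most $\nu^2-(1+L\delta)\kappa/s$.
\end{proof}

\subsection{The corrected edge field}

With a constant $K$ chosen below, set
\[
 T:=\alpha-\phi+\frac{\alpha^2}{16s},\qquad
 B:=\frac{\alpha^3-3\alpha^2(\phi+1)}8-KN(\phi^2+j^2).
\]
On the edges inside $X_R$ define
\begin{equation}\label{eq:field}
 f:=\frac y\sigma\,T(\sigma)
 +\frac{(y/\sigma)^3}{1+(\alpha y/\sigma)^2}\,B(\sigma).
\end{equation}
The first part of $B$ cancels the coefficient of $Y_4$ in the vertex weight to
two orders, and the second part makes what is left of it positive. The
denominator controls large coordinates.

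\begin{proposition}\label{prop:weight}
There are absolute constants $K,\theta,C_1>0$ such that, for small $\eta$, the
weight of the field \eqref{eq:field} satisfies, on $X_R$,
\[
 sW\ge\alpha^2-D\phi-\phi^2-\frac\kappa s
 -C_1\frac{NP^2+P^3}s-C_1\ind_{\{P>\theta N\}}\frac{P^4Y_4}{s^3}.
\]
\end{proposition}

\begin{proof}
Fix $n\in X_R$. Substitute $y=s\xi$ and $\sigma=s(1+\xi)$ in
\eqref{eq:field}, and regard $f$ and $g(f)$ as functions of the real variable
$\xi$ on the interval where $\sigma\ge R^2$. Let $f_k$ and $w_k$ be their
Taylor coefficients at $\xi=0$. By \eqref{eq:Dphi}, $1/P$ is a Lipschitz
function of $\log r$ with an absolute constant.

\emph{The radial terms.}
By \eqref{eq:sizes}, $\alpha^2/s\le Cj^2/N\le CP$. Hence
$|D^kT|\le CP^{k+1}$ for $1\le k\le6$, and
\begin{gather*}
 f_1=T,\qquad f_2=\tfrac12DT-T,\\
 f_3=B+O(N+P^3),\qquad f_4=\tfrac12DB-3B+O(N+P^4),
\end{gather*}
with constants independent of $K$. Since $g(t)=t-t^2/2+t^4/8+O(t^6)$, we get
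$w_1=T$ and
\begin{align*}
 w_2&=f_2-\tfrac12T^2=-\tfrac12\alpha^2-\alpha+\alpha\phi+O(P^2),\\
 w_3&=f_3-Tf_2=\tfrac18(\alpha^3-3\alpha^2\phi+5\alpha^2)+O_K(NP^2+P^3),\\
 w_4&=f_4-\tfrac12f_2^2-Tf_3+\tfrac18T^4.
\end{align*}
Using $N=2\alpha+2$ and $N^4/s\le CNP^2$, we compute
\begin{align*}
 Nw_1+2w_2&=\alpha^2-(\alpha-T)^2+DT\\
 &=\alpha^2-D\phi-\phi^2+\frac{\alpha^2(\phi-1)}{8s}+O(NP^2/s),\\
 \tfrac N2w_2+\bigl(3+\tfrac N{4s}\bigr)w_3
 &=\tfrac18(-\alpha^3-\alpha^2\phi+3\alpha^2)+O_K(NP^2+P^3).
\end{align*}
Add the first expression to $1/s$ times the second. The terms in
$\alpha^2\phi$ cancel, and $\kappa=\alpha^3/8-\alpha^2/4+O(N)$. By
\eqref{eq:Y} the result is
\begin{equation}\label{eq:radialpart}
 s\sum_{m\sim n}\sum_{k=1}^3w_k\xi^k
 =\alpha^2-D\phi-\phi^2-\frac\kappa s+O_K\Bigl(\frac{NP^2+P^3}s\Bigr).
\end{equation}
It remains to compare $W$ with the double sum on the left.

\emph{The case $P\le\theta N$.}
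We show that the two edges in each direction $i$ satisfy
\begin{equation}\label{eq:pair}
 w_++w_-\ge\sum_{k=1}^3w_k(\xi_+^k+\xi_-^k),\qquad\xi_\pm=y_\pm/s,
\end{equation}
where $w_\pm$ are their weights in Lemma~\ref{lem:field}. For $P\le N$,
\begin{align*}
 w_4&=\tfrac12DB-(T+3)B+\tfrac18T^4+O(N^2P^2)\\
 &=KN\bigl[(T+3)(\phi^2+j^2)-\phi D\phi\bigr]+O(N^2P^2),
\end{align*}
with constants independent of $K$. Indeed, both $T^4$ and
$(T+3)(\alpha^3-3\alpha^2\phi-3\alpha^2)$ equal
$\alpha^4-4\alpha^3\phi+O(N^2P^2)$. For small $\theta$ the square bracket is
at least $NP^2/8$. Since $\alpha^5/s\le CN^2P^2$, we can fix $K$ so that
\begin{equation}\label{eq:w4}
 w_4\ge\frac{5\alpha^5}{2s}.
\end{equation}

Let $z=\alpha\xi$ and $f_*(z):=z+z^3/(8(1+z^2))$. Then
\[
 g(f_*(z))=z-\tfrac12z^2+\tfrac18z^3-\tfrac18z^5+\tfrac{15}{128}z^6+O(z^7).
\]
Fix $c_0\in(0,\frac1{10})$ such that the sixth derivative of this function is
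positive on $[-2c_0,2c_0]$. For $|z|\le1$ and small $\theta$, the Lipschitz
bound on $1/P$ gives $P(\sigma)\le2\theta N$. Hence $T(\sigma)/\alpha-1$ and
$B(\sigma)/\alpha^3-\frac18$ are $O_K(\theta)$, and so are their first six
derivatives in $z$. Also $1/\alpha=O(\theta)$, because $P\ge2$. Thus $g(f)$ is
$O_K(\theta)$-close to $g(f_*)$ in $C^6$ on the part of $|z|\le1$ where it is
defined. Fix $\theta$ so small that $|w_5|\le\alpha^5$ and that, for
$|z|\le2c_0$, the sixth derivative of $g(f)$ is positive and
$\sum_{k\le5}w_k\xi^k\le1$.

Put $\zeta=\alpha|n_i|/s$, and suppose first that $\zeta\le c_0$. Both edges
then have $|z|\le c_0+\delta\le2c_0$. Therefore
$w_\pm\ge\sum_{k\le5}w_k\xi_\pm^k$, by Taylor's theorem if the edge stays in
$X_R$, and because $w_\pm=1$ if it does not. By \eqref{eq:fifth} and
\eqref{eq:w4}, the terms of degrees four and five have a nonnegative sum over
the pair. This gives \eqref{eq:pair}.

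Suppose next that $\zeta>c_0$. Then $\rho<r<N/c_0$, so \eqref{eq:psi} gives
$P=O(\eta N)$ at every radius beyond $R$. Moreover $|n_i|\ge c_0/\delta$ and
$|\xi_\pm|\le2/r=O(\eta)$. On those of the two edges that stay in $X_R$ we
thus have $f=\pm f_*(\zeta)+O(\eta\zeta)$. As $g<1$, in all cases
\[
 w_++w_-\ge2-2\sqrt{1+f_*(\zeta)^2}-O(\eta\zeta).
\]
Now $f_*(\zeta)^2<\zeta^2+\zeta^4/4$ for $\zeta>0$, and $f_*$ grows linearly.
Hence $2\sqrt{1+f_*(\zeta)^2}-2\le(1-c)\zeta^2$ for $\zeta\ge c_0$. The right
side of \eqref{eq:pair} is $-\zeta^2+O(\eta\zeta^2)$: this is the contribution
of $k=2$, while $k=1$ and $k=3$ contribute $O(\delta)$ and $O(\delta\zeta^2)$.
So \eqref{eq:pair} holds for small $\eta$.

\emph{The case $P>\theta N$.}
The constants $K$ and $\theta$ are now fixed, and $N\le CP$. We claim that
each edge at $n$ satisfies
\begin{equation}\label{eq:single}
 w(n,m)\ge\sum_{k=1}^3w_k\xi^k-C(P\xi)^4.
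\end{equation}
If $P|\xi|\le c$ with $c$ small, then $P(\sigma)\le2P$, and the $k$th
derivative of $g(f)$ is $O(P^k)$ for $k\le4$. In this range
\eqref{eq:single} follows from Taylor's theorem, or from $w=1$ when
$m\notin X_R$.

If $P|\xi|>c$, the polynomial in \eqref{eq:single} is $O((P\xi)^4)$, which
settles the case $m\notin X_R$. If $m\in X_R$, then $\sigma-|y|>\rho_1^2$, and
\eqref{eq:psi} gives $\psi(\sigma)\le2\sigma/|y|$. Consequently
\[
 \frac{|y|}\sigma\bigl(N+P(\sigma)\bigr)\le C(1+N|\xi|)\le CP|\xi|,
\]
and $|w|\le2|f|\le C(P\xi)^4$. This proves \eqref{eq:single}.

Summing \eqref{eq:pair} or \eqref{eq:single} and using \eqref{eq:radialpart}
completes the proof.
\end{proof}

\subsection{An angular localization}

The last term in Proposition~\ref{prop:weight} occurs only near the boundary.
It is harmless when $Y_4$ has its minimal order $s^2/N$, but near the axes
$Y_4$ has order $s^2$. The next lemma removes such points at a negligible
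cost.

\begin{lemma}\label{lem:angular}
Suppose $\rho\ge N$. For each $u\in C_c(X_R)$ there is
$\tilde u\in C_c(X_R)$ such that
\[
 \cQ_\nu[u]\ge\cQ_\nu[\tilde u]-\sum_n\frac{\tilde u(n)^2}{s^2},
\]
and such that $Y_4\le Cs^2/N$ at every point of its support with $r\le2\rho$.
\end{lemma}

\begin{proof}
Put $\tau:=NY_4/s^2$. By Cauchy--Schwarz, $Y_4\ge Y_2^2/(2N)$, so $\tau\ge2$.
Consider the field $f=(\alpha y/\sigma)(1-y^2/\sigma)$. Since $y^2<\sigma$,
\[
 g(f)\ge\frac{\alpha y}\sigma-\frac{\alpha y^3}{\sigma^2}
 -\frac{\alpha^2y^2}{2\sigma^2}+\frac{\alpha^2y^4}{2\sigma^3}.
\]
On $X_R$ we have $s\ge N^2$, $|y|/s\le2/N$ and $Y_4\le Cs^2$. Insert
$\sigma^{-k}=s^{-k}(1+O(|y|/s))$ and sum by \eqref{eq:Y}. This gives
$sW\ge\alpha^2+N(c\tau-C)$, and hence
\begin{equation}\label{eq:confine}
 \cQ_\nu[v]\ge\sum_n\frac Ns(c\tau-C)v(n)^2\qquad(v\in C_c(X_R)).
\end{equation}

Let $p=N^{1/4}$ and $\Theta:=\min\{\pi/2,\ (\rho/r)(\tau/\Lambda)^p\}$, with
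$\Lambda$ chosen below. By \eqref{eq:Y}, $Y_4(m)-Y_4(n)=8y^3+8y=O(|y|^3)$.
Also $|y|^3/Y_4\le Y_4^{-1/4}\le N^{1/4}/r$. Therefore
\[
 |\log\Theta(m)-\log\Theta(n)|
 \le Cp\Bigl(\frac{|y|^3}{Y_4}+\frac{|y|}s\Bigr)\le1.
\]
Since $Y_6\le Y_4^{3/2}$, it follows that
\[
 \sum_{m\sim n}(\Theta(m)-\Theta(n))^2
 \le Cp^2\bigl(Y_4^{-1/2}+s^{-1}\bigr)\Theta(n)^2
 \le\frac{CN}s\sin^2\Theta(n).
\]
Put $\tilde u=u\cos\Theta$. Apply \eqref{eq:IMS} to the pair $\cos\Theta$,
$\sin\Theta$, and then \eqref{eq:confine} to $u\sin\Theta$. We obtain
\[
 \cQ_\nu[u]\ge\cQ_\nu[\tilde u]+\sum_n\frac Ns(c\tau-C')u^2\sin^2\Theta,
\]
with $c$ and $C'$ independent of $\Lambda$. Take $\Lambda=2C'/c$. Where a
summand is negative we have $\Theta\le2^{-p}\rho/r$. Its absolute value is
then at most $CN4^{-p}\rho^2\tilde u^2/s^2\le\tilde u^2/s^2$, because
$\rho^2\le N^3$ and $N$ is large. Finally, if $r\le2\rho$ and
$\cos\Theta\ne0$, then $\tau\le\pi\Lambda$.
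\end{proof}

\begin{proposition}\label{prop:suff}
If $\eta$ is a sufficiently small absolute constant and \eqref{eq:standing}
holds, then $R_N(\nu)^2\le\rho^2+CN$.
\end{proposition}

\begin{proof}
Let $u\in C_c(X_R)$. If $\rho<N$, then \eqref{eq:psi} gives
$P\le3\eta N\le\theta N$ everywhere, and we put $\tilde u=u$. If $\rho\ge N$,
we take $\tilde u$ from Lemma~\ref{lem:angular}; here \eqref{eq:psi} gives
$P\le3j\le\theta N$ for $r>2\rho$. In both cases, on the support of
$\tilde u$, the sum of $1/s$ and the two error terms of
Proposition~\ref{prop:weight} is at most
\[
 \frac Cs\Bigl(NP^2+\frac{P^4}N\Bigr)
 \le C_2\Bigl(\delta\phi^2+\gamma\phi^4+\frac{\delta\kappa}s\Bigr).
\]
Here we used $P^3\le NP^2+P^4/N$ and $\delta\kappa=Nj^2$. The constant
$C_2\ge1$ does not depend on $L$, so we may take $L=C_2$. Then
\eqref{eq:riccati} gives $W-s^{-2}\ge(\alpha^2-\nu^2)/s$ on the support of
$\tilde u$, and Lemma~\ref{lem:field} yields $\cQ_\nu[u]\ge0$. With $\eta$
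fixed,
\[
 R_N(\nu)^2\le R^2=(1+2L\delta)^2e^{2\delta/\eta}\rho^2
 \le(1+C\delta)\rho^2=\rho^2+CN.\qedhere
\]
\end{proof}

\section{A Bessel trial function}

For the opposite estimate we use a radial trial function. Its energy contains
$Y_4$, which we must replace by the leading term $6s^2/(N+2)$ of its spherical
mean, with an error that is uniform in the dimension.

\subsection{Lattice points in thin shells}

We use the Berry--Esseen theorem \cite[Section~XVI.5]{Feller}. It states that
the distribution function of a standardized sum of $N$ independent copies of
$Z$ differs from the normal one by at most
$3\,\mathbb E|Z-\mathbb EZ|^3(\operatorname{Var}Z)^{-3/2}N^{-1/2}$.

\begin{lemma}\label{lem:count}
There is an absolute constant $\ell\ge1$ such that, for all large $N$ and all
$a\ge N$,
\[
 \sum_{|n|^2\le a(1+\ell/N)}e^{|n_1|\sqrt{N/a}}
 \le C\,\#\{n\in\Z^N:a<|n|^2\le a(1+\ell/N)\}.
\]
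\end{lemma}

\begin{proof}
Put $b=a/N\ge1$. Let $X$ take the value $x\in\Z$ with probability
$e^{-tx^2}/\vartheta$, where $\vartheta$ is the normalizing constant and $t$
is chosen so that $\mathbb EX^2=b$. Put $Z=X^2/b$. As $b\to\infty$, Riemann
sums show that $tb$, $\operatorname{Var}Z$ and $\mathbb Ee^{\sqrt Z}$ have
finite positive limits. By continuity they lie between positive absolute
constants for all $b\ge1$.

Let $S=Z_1+\dots+Z_N$ be a sum of independent copies of $Z$. By the
Berry--Esseen theorem, $\mathbb P(N<S\le N+\ell)\ge N^{-1/2}$ for a suitable
$\ell$ and all large $N$. By the same theorem, $S-Z_1$ falls in any given unit
interval with probability at most $CN^{-1/2}$. A point $n$ has probability
$\vartheta^{-N}e^{-t|n|^2}$. The shell therefore contains at least
$\vartheta^Ne^{ta}N^{-1/2}$ points. Conditioning on $Z_1$, we see that the sum
in the statement is
\[
 \vartheta^N\,\mathbb E\bigl[e^{\sqrt{Z_1}}e^{tbS};\,S\le N+\ell\bigr]
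 \le C\vartheta^Ne^{ta}N^{-1/2}\sum_{k\ge0}e^{-tbk}.\qedhere
\]
\end{proof}

\subsection{The trial function and its angular averages}

Assume $\nu>0$, and let $R$ now be any number with $\rho^2/2\le R^2\le\rho^2$.
Define
\[
 v:=J_\nu(jR/r),\qquad F:=r^{-\alpha}v,\qquad u:=F\ind_{X_R}.
\]
Then $u>0$ on $X_R$, and $D^2v=(\nu^2-j^2R^2/s)v$. Errors will be measured by
\[
 V:=\bigl(j^2v^2+(Dv)^2\bigr)^{1/2},\quad U:=r^{-N-2}V^2,\quad
 \cS:=\sum_{X_R}U,\quad\cS_0:=\sum_{X_R}r^{-N-2}j^2v^2.
\]
For fixed $N$ we have $V=O(r^{-\nu})$ at infinity, and this makes all the sums
below absolutely convergent. For $r\ge R-1$ and $0\le k\le7$, the differential
equation gives
\begin{equation}\label{eq:vbounds}
 |D^kv|\le Cj^{k-1}V,\quad|DV|\le CjV,\quad
 |F^{(k)}|\le C\Bigl(\frac Ns\Bigr)^kr^{-\alpha}\Bigl(|v|+\frac VN\Bigr).
\end{equation}

Let $a_i=R^2(1+\ell/N)^i$ and $I_i=\{n:a_i<s\le a_{i+1}\}$. By
\eqref{eq:vbounds}, $U$ varies by a bounded factor on $[a_i,a_{i+1}]$ for each
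$i\ge0$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ for
$s\le a_0$, $\chi=1$ for $s\ge a_1$, and $|\chi^{(k)}|\le C(N/s)^k$ for
$k\le3$. Write $\hat y=|y|\sqrt{N/s}$. Lemma~\ref{lem:count}, applied to each
$I_i$, gives the first of the estimates
\begin{equation}\label{eq:moments}
 \sum_{n\in X_R}U\sum_{m\sim n}e^{\hat y}\le CN\cS,\qquad
 \cS\le C\sum_{X_R}\chi U.
\end{equation}
It also gives $\#I_0\le C\#I_1$, which implies the second.

The next lemma is a lattice version of two integration formulas in polar
coordinates.

\begin{lemma}\label{lem:average}
Let $H$ be a smooth radial function that vanishes for $s\le R^2$ and satisfies
$|H^{(k)}|\le C(N/s)^kU$ for $0\le k\le3$. Then
\[
 \sum_{X_R}(NH+DH)=O\Bigl(\frac{N^2}{R^2}\,\cS\Bigr),\qquad
 \sum_{X_R}\Bigl(Y_4-\frac{6s^2}{N+2}\Bigr)\frac Hs=O(\cS).
\]
\end{lemma}

\begin{proof}
Fix $i\ge0$ and put $a=a_i$. Let $G$ be smooth on $[0,\infty)$, with $G=0$ for
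$s\ge a_{i+1}$ and $|G^{(k)}|\le C(N/a)^k$ for $0\le k\le3$. Reversal of the
edges shows that
\[
 \sum_{n\in\Z^N}\sum_{m\sim n}y^pG(s+y)=0\qquad(p=1,3).
\]
Expand $G(s+y)$ to second order. The remainder is $O((N|y|/a)^3)$, and it
vanishes unless an endpoint of the edge lies in the ball $s\le a_{i+1}$. By
Lemma~\ref{lem:count}, this ball has $O(\#I_i)$ points, and the sum of $|y|^k$
over the edges meeting it is $O(N(a/N)^{k/2}\#I_i)$ for $k\le6$. With
\eqref{eq:Y} and \eqref{eq:fifth}, the cases $p=1$ and $p=3$ give
\begin{equation}\label{eq:local}
 \sum_n(NG+2sG')=O\Bigl(\frac{N^2}a\,\#I_i\Bigr),\qquad
 \sum_n(3sG+Y_4G')=O(N\,\#I_i).
\end{equation}
The first formula, applied to $sG/a$, reads
$\sum_n((N+2)sG+2s^2G')=O(N^2\#I_i)$. Subtracting $3/(N+2)$ times this from
the second, we find
\begin{equation}\label{eq:local4}
 \sum_n\Bigl(Y_4-\frac{6s^2}{N+2}\Bigr)G'=O(N\,\#I_i).
\end{equation}

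A smooth partition of unity in the variable $N\log s$ splits $H$ into pieces
$H_i$, $i\ge0$, supported in $[a_{i-1},a_{i+1}]$ and satisfying
$|H_i^{(k)}|\le C(N/a_i)^kU(a_i)$. Use the first formula in \eqref{eq:local}
with $G=H_i/U(a_i)$, and use \eqref{eq:local4} with
\[
 G(s)=-\frac N{U(a_i)}\int_s^\infty H_i(t)\,\frac{\dd t}t.
\]
Summing over $i$ proves the lemma, because $\sum_iU(a_i)\#I_i\le C\cS$.
\end{proof}

The first formula lets us remove the derivative from the error $\cS$.

\begin{lemma}\label{lem:cacc}
For small $\eta$ one has $\cS\le C\cS_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:vbounds}, Lemma~\ref{lem:average} applies to
$H=j\chi r^{-N-2}vDv$. We have
\[
 NH+DH=jr^{-N-2}\bigl[\chi\bigl((Dv)^2+vD^2v-2vDv\bigr)+(D\chi)vDv\bigr].
\]
At $r=R$ one has $Dv=V>0$. Since $|D^2v|\le CjV$ and $j\le\eta N$, the
function $Dv$ stays positive on $[a_0,a_1]$. Thus the term with $D\chi$ is
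nonnegative. Moreover $vD^2v\ge-j^2v^2$ on $X_R$, and
$N^2/R^2\le Cj^2/N\le C\eta j$. By Cauchy--Schwarz,
\[
 \sum_{X_R}\chi r^{-N-2}(Dv)^2\le\cS_0+\sqrt{\cS_0\cS}+C\eta\cS.
\]
The second estimate in \eqref{eq:moments} now gives
$\cS\le C(\cS_0+\sqrt{\cS_0\cS}+\eta\cS)$, and the claim follows.
\end{proof}

\subsection{The energy of the trial function}

\begin{proposition}\label{prop:nec}
If $\eta$ is a sufficiently small absolute constant, $\nu>0$ and
\eqref{eq:standing} holds, then $R_N(\nu)^2\ge\rho^2-CN$.
\end{proposition}

\begin{proof}
Since $|v|+V/N\le2V/j$, estimates \eqref{eq:vbounds} and \eqref{eq:sizes}
imply
\begin{equation}\label{eq:FF}
 |F^{(k)}F^{(l)}|\le C(N/s)^{k+l-3}U\qquad(r\ge R,\ 0\le k,l\le7).
\end{equation}

\emph{Expansion.}
Let $n\in X_R$ and $m\sim n$. The value $F(s+2y)$ differs from its Taylor
polynomial of degree five by at most
\begin{equation}\label{eq:remainder}
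 C(N|y|/s)^6e^{CN|y|/s}\,r^{-\alpha}V/j.
\end{equation}
Suppose that $m\notin X_R$. If $N|y|\le s$, then $j\le jR/|m|\le j+1$, so
$u(m)=0\ge F(s+2y)$. If $N|y|>s$, then $|F(s+2y)|$ is itself bounded by
\eqref{eq:remainder}. Because $N/s$ is small, the product of $F(s)$ and
\eqref{eq:remainder} is at most $CUe^{\hat y}$. Hence at every $n\in X_R$,
\[
 -u\lap u\le-F\sum_{k=1}^5\frac{2^k}{k!}Y_kF^{(k)}
 +CU\sum_{m\sim n}e^{\hat y}.
\]
By \eqref{eq:fifth} and \eqref{eq:FF}, the term with $k=5$ is
$O(U\sum_m\hat y^4)$, and $NFF'''=O(NU)$. So \eqref{eq:Y} and
\eqref{eq:moments} give
\begin{equation}\label{eq:expanded}
 -\sum_{X_R}u\lap u\le-\sum_{X_R}F\Bigl(2NF'+(4s+N)F''+4sF'''
 +\tfrac23Y_4F^{(4)}\Bigr)+CN\cS.
\end{equation}

\emph{Averaging.}
We may replace $Y_4$ by $6s^2/(N+2)$ in \eqref{eq:expanded} at a cost
$O(N\cS)$. For the part $\chi FF^{(4)}$, this is Lemma~\ref{lem:average} with
$H=\chi sFF^{(4)}/N$, which is admissible by \eqref{eq:FF}. The part
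$(1-\chi)FF^{(4)}$ lives on $I_0$. There $|v|\le CV/N$, since $v$ vanishes at
$r=R$. Thus $|FF^{(4)}|\le C(N/s)^2U$ on $I_0$, and \eqref{eq:moments}
applies.

For radial functions,
\[
 \Delta F=2NF'+4sF'',\qquad
 \frac{\Delta^2F}{4(N+2)}=NF''+4sF'''+\frac{4s^2}{N+2}F^{(4)}.
\]
We have therefore proved
\[
 -\sum_{X_R}u\lap u\le
 -\sum_{X_R}F\Bigl(\Delta F+\frac{\Delta^2F}{4(N+2)}\Bigr)+CN\cS.
\]

\emph{Conclusion.}
The identity $\Delta(r^{-\alpha}v)=r^{-\alpha-2}(D^2-\alpha^2)v$ gives
\begin{align*}
 -\Delta F&=\Bigl(\frac{\alpha^2-\nu^2}s+\frac{j^2R^2}{s^2}\Bigr)F,\\
 \Delta^2F&=r^{-\alpha-4}\bigl((D-2)^2-\alpha^2\bigr)(D^2-\alpha^2)v
 =r^{-\alpha-4}\bigl(\alpha^4v+O(N^2jV)\bigr).
\end{align*}
Since $\alpha^4/(4(N+2))=j^2\rho^2$, Lemma~\ref{lem:cacc} yields
\begin{equation}\label{eq:negative}
 -\sum_{X_R}u\lap u-(\alpha^2-\nu^2)\cD_N[u]\le(R^2-\rho^2+C_3N)\,\cS_0
\end{equation}
with an absolute constant $C_3$. Take $R^2=\rho^2-2C_3N$, which exceeds
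$\rho^2/2$ for small $\eta$. The right side is then negative.

Finally, let $\zeta$ be a fixed Lipschitz cutoff evaluated at $r/M$, equal to
one for $r\le M$ and to zero for $r\ge2M$. Then
\[
 \cE_N[\zeta u]=-\sum_n\zeta^2u\lap u
 +\sum_{\{n,m\}}u(n)u(m)(\zeta(n)-\zeta(m))^2.
\]
For fixed $N$ and $\nu$ the last sum is $O(M^{-2\nu})$. Hence
$\cQ_\nu[\zeta u]$ tends to the left side of \eqref{eq:negative} as
$M\to\infty$. This shows that $C(N,R)<A_N-\nu^2$, that is, $R_N(\nu)>R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta$ so that Propositions~\ref{prop:suff} and \ref{prop:nec} both apply.
Both $R_N(\nu)$ and $\rho$ are nonincreasing in $\nu$. In the finitely many
dimensions $N\le j_0/\eta$ they are bounded, by
Proposition~\ref{prop:explicit}, so \eqref{eq:main} holds there.

Let $N>j_0/\eta$. If $\nu>0$ and $j_\nu\le\eta N$, the two propositions give
\eqref{eq:main}. For $\nu=0$, the upper estimate is
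Proposition~\ref{prop:suff}, and the lower one follows from
$R_N(0)\ge R_N(\nu)$ on letting $\nu\downarrow0$. When $j_\nu=\eta N$, both
$\rho^2$ and $R_N(\nu)^2$ are $O(N)$. By monotonicity they remain so for all
larger $\nu$. This proves \eqref{eq:main}.

Formula \eqref{eq:radius} follows from \eqref{eq:main} and
$(N-2)^2/\sqrt{N+2}=(N-5)\sqrt N+O(N^{-1/2})$. The dichotomy at $R_N$ follows
from \eqref{eq:upper}. Next, \eqref{eq:radius} gives
\[
 (8j_0R_N)^{2/3}=N-\tfrac{10}3+O(N^{-1}).
\]
Thus $R_N$ is eventually increasing in $N$. For large $R$ the set
$\{N:R_N\le R\}$ is therefore an initial interval, and its last element is as
stated in \eqref{eq:dimension}.
\end{proof}

The last two lines of \eqref{eq:regimes} are now immediate. If
$C(N,R)=A_N-\nu^2$ with $\nu>0$, then $R_N(\nu)\le R<R_N(\nu')$ for every
$\nu'<\nu$. Hence $|R^2-\kappa/j_\nu^2|\le K_0N$, and
$j_\nu\sim N^{3/2}/(8R)$ whenever $R^2/N\to\infty$.

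\section{Smaller radii and the Mathieu profile}

We begin with the properties of $\Phi$. Its monotonicity means that, to
leading order, the innermost admissible shell has the lowest Hardy quotient.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is continuous and strictly increasing, with
$\Phi(b)\sim2b$ as $b\to0$ and $\Phi(b)\to1/4$ as $b\to\infty$. For each $b>0$
there is a unit vector $\varphi\in\ell^2(\Z)$ with $\sum_xx^2\varphi(x)^2=b$
and $\cE_1[\varphi]=\Phi(b)/b$.
\end{lemma}

\begin{proof}
The simple eigenvalue $\mu(\omega)$ is analytic, concave and at most $2$. The
expansions $a_0(q)=O(q^2)$ as $q\to0$ and $a_0(q)=-2q+2\sqrt q+O(1)$ as
$q\to\infty$ \cite[\S\S28.6, 28.8]{DLMF} give $\mu(\infty)=2$ and
$\mu(\omega)=\sqrt\omega+O(\omega)$. Both limits of $\Phi$ follow from
\eqref{eq:Phi}.

The derivative $\mu'$ decreases strictly from $\infty$ to $0$, so the supremum
$E(b):=\Phi(b)/b$ is attained where $\mu'(\omega)=b$. The corresponding
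normalized ground state $\varphi$ has $\sum x^2\varphi^2=b$ and
$\cE_1[\varphi]=E(b)$. Also $E'(b)=-\omega$, so $\Phi'(b)=E(b)-\omega b$.

The Fourier series $h(t)$ of $\varphi$ is real, even and $2\pi$-periodic. It
solves $-\omega h''+\Omega h=\mu h$, where $\Omega(t)=2-2\cos t$. Multiply by
$h$ and by $th'$, integrate over $[-\pi,\pi]$, and use $h'(\pm\pi)=0$. The two
identities combine to
\[
 2\omega\int h'^2=\int t\,\Omega'h^2-2\pi(4-\mu)h(\pi)^2.
\]
Since $t\,\Omega'(t)<2\Omega(t)$ for $0<|t|\le\pi$, Parseval's identity gives
$\omega b<E(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The assertions on $\Phi$ are in Lemma~\ref{lem:Phi}. Write $k=k_R$.

\emph{Lower bound.}
Summing the one-dimensional inequality over all coordinate lines gives
$\cE_N[u]+\omega\sum su^2\ge N\mu(\omega)\sum u^2$. Suppose that $u$ is
supported in $a\le s\le e^{2\varepsilon}a$, with $a\ge k$. Optimizing in
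$\omega$ and using Lemma~\ref{lem:Phi}, we get
\begin{equation}\label{eq:slab}
 \cE_N[u]\ge e^{-2\varepsilon}N^2\Phi(e^{2\varepsilon}a/N)\cD_N[u]
 \ge e^{-2\varepsilon}N^2\Phi(k/N)\cD_N[u].
\end{equation}
For general $u\in C_c(X_R)$, apply \eqref{eq:IMS} with
$\chi_i=\chi_*(\varepsilon^{-1}\log s-i)$. Here $\chi_*$ is smooth and
supported in $[-1,1]$, and the squares of its integer translates sum to one.
On an edge with nonzero endpoints,
$\sum_i(\chi_i(n)-\chi_i(m))^2\le C\varepsilon^{-2}y^2/s^2$, with $s$ taken at
either endpoint. If $|n|<|m|$, use
\[
 2|u(n)u(m)|\le N^{-1/2}u(n)^2+N^{1/2}u(m)^2.
\]
At each vertex, $\sum_{y>0}y^2\le2s+N/2$ and $\sum_{y<0}y^2\le s$. The
localization error is thus at most $C\varepsilon^{-2}\sqrt N\,\cD_N[u]$. Since
$N^2\Phi(k/N)\ge N^2\Phi(1/N)\ge cN$, the choice $\varepsilon=N^{-1/6}$ and
\eqref{eq:slab} give
\[
 C(N,R)\ge(1-CN^{-1/6})N^2\Phi(k/N).
\]

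\emph{Upper bound.}
It suffices to treat sequences along which $k/N\to b\in[0,\infty]$. If $b=0$,
test with the indicator of a point that has $k$ coordinates equal to one and
the others zero. Its quotient is $2Nk\sim N^2\Phi(k/N)$. If $b=\infty$, use
\eqref{eq:upper}.

Otherwise choose $b<b_1<b_2$, take $\varphi$ from Lemma~\ref{lem:Phi} for the
value $b_1$, and put $u(n)=\prod_i\varphi(n_i)$. Let $\Theta$ be a Lipschitz
function of $s/N$, compactly supported in $(b,b_2)$ and equal to $\pi/2$ near
$b_1$. For large $N$, the function $u\sin\Theta$ belongs to $C_c(X_R)$. Its
norm tends to one by the law of large numbers, so
$\cD_N[u\sin\Theta]\ge(1-o(1))/(Nb_2)$. By \eqref{eq:IMS},
\[
 \cE_N[u\sin\Theta]\le\cE_N[u]+O_\Theta\Bigl(N^{-2}\sum_nY_2u^2\Bigr)
 =\frac{N\Phi(b_1)}{b_1}+o(1).
\]
Hence $\limsup C(N,R)/N^2\le b_2\Phi(b_1)/b_1$. Now let $b_2\downarrow b$.
\end{proof}

\section{A spectral consequence and remaining questions}

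On the punctured lattice with $N\ge9$, no refinement of the mesh makes the
critical Hardy operator nonnegative \cite{L3,L5}. Outside a fixed obstacle a
fine enough mesh does, and Theorem~\ref{thm:main} says how fine it must be.
For $h>0$, let $\mathcal H_{N,h}$ be the nearest-neighbour discretization of
$-\Delta-A_N|x|^{-2}$ on $\{x\in h\Z^N:|x|>1\}$, with zero values in the
closed unit ball.

\begin{corollary}\label{cor:mesh}
Let $N\ge9$. The operator $\mathcal H_{N,h}$ is nonnegative if and only if
\[
 h\le\frac1{R_N}=\frac{8j_0}{(N-5)\sqrt N}\bigl(1+O(N^{-2})\bigr).
\]
For larger $h$ it has a negative discrete eigenvalue.
\end{corollary}

\begin{proof}
The operator $h^2\mathcal H_{N,h}$ is unitarily equivalent to the bounded
operator on $\ell^2(X_{1/h})$ with form $\cE_N-A_N\cD_N$. It is therefore
nonnegative exactly when $1/h\ge R_N$. It is also a compact perturbation of a
nonnegative operator, so its negative spectrum is discrete.
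\end{proof}

We have not computed $K_0$. In a prescribed small dimension our only numerical
bound is thus Proposition~\ref{prop:explicit}, and \eqref{eq:dimension} is
proved only for large $R$. It would be interesting to know whether $R_N$ is
nondecreasing for all $N\ge3$, which would give a single transition dimension
at every radius. We also do not know whether
$\sqrt N\bigl(R_N-(N-5)\sqrt N/(8j_0)\bigr)$, which is bounded by
\eqref{eq:radius}, has a limit.

\end{document}
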